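\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar a}
\newcommand{\dd}{\mathrm d}
\newcommand{\mv}{{\bm v}}
\newcommand{\mk}{{\bm k}}
\newcommand{\mq}{{\bm q}}
\newcommand{\mx}{{\bm x}}
\newcommand{\mr}{{\bm r}}
\newcommand{\bn}{{\bm\nabla}}

\title{Directed Percolation in a Compressible Rapid-Change Velocity Field:\\
Two-Loop Exponents and Exact Upper Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed percolation process advected by the compressible Kraichnan velocity field is
analyzed with the field-theoretic renormalization group. So far this problem has been treated
to one loop, and two-loop results exist only for incompressible flow. We obtain all
renormalization group functions and the critical exponents to two loops, in closed form and for
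any degree of compressibility. The upper critical dimension, at which the passive advection
regime loses stability, is found to all orders. For Kolmogorov scaling in three dimensions the
stability is lost when the degree of compressibility reaches $135/184$.
\end{abstract}

\section{Introduction}
Many systems far from equilibrium possess a state which they can enter but never leave. The
extinction of a population and the end of an epidemic are familiar examples. A continuous
transition into such an absorbing state typically belongs to the universality class of directed
percolation (DP) \cite{Hin00}. Its exponents can be calculated with the renormalization group
(RG) as series in $\eps=4-d$, where $d$ is the space dimension \cite{BroDas74,Jan81,JanTau05}.

Random motion of the medium can change the universality class. This was shown for the
incompressible Kraichnan ensemble in \cite{AIK09} and for the compressible one by Antonov and
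Kapustin \cite{AntKap10}. Antonov, Hnati\v{c}, Kapustin, Lu\v{c}ivjansk\'y and Mi\v{z}i\v{s}in
added a finite correlation time, renormalized the model \cite{Source} and analyzed its fixed
points \cite{PRE16}. The compressible Navier--Stokes ensemble was considered in \cite{HLS18}.
All these calculations are of one-loop order. The two-loop calculation \cite{Bir19} and the
functional RG study \cite{KalKec26} assume incompressibility. This is a serious restriction.
With Kolmogorov scaling an incompressible flow makes the DP interaction irrelevant in two and
three dimensions, and it is compressibility that restores it \cite{AntKap10}.

Our aim is to take the compressible problem beyond one loop. We work in the Galilean-invariant
rapid-change limit of the model of \cite{Source}, which is the model of \cite{AntKap10}. The main
results are the two-loop RG functions (\ref{eq:gammas}), the second-order exponents
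(\ref{eq:chi})--(\ref{eq:omega}), and the exact upper critical dimension (\ref{eq:dc}).

\section{The model}
The density $\psi(t,\mx)$ of active agents obeys the Langevin equation
\begin{equation}
\partial_t\psi+(\mv\cdot\bn)\psi+a_0(\bn\cdot\mv)\psi
=D_0(\bn^2-\tau_0)\psi-\frac{D_0\lambda_0}{2}\psi^2+\sqrt{D_0\lambda_0\psi}\;\varrho ,
\end{equation}
where $\varrho$ is a unit white noise in the It\^o sense, $D_0$ is the diffusion constant and
$\tau_0$ is the distance from the threshold. The subscript $0$ marks bare quantities. The value
$a_0=1$ describes the advection of a density and $a_0=0$ that of a tracer. Renormalizability
requires $a_0$ to be kept arbitrary \cite{AntKap10}.

The velocity is Gaussian, with zero mean and correlator
\begin{equation}
\langle v_i(t,\mr)v_j(0,\bm 0)\rangle=D_0\,\delta(t)K_{ij}(\mr),\qquad
K_{ij}(\mr)=2d\,w_0\int_q T_{ij}\,e^{i\mq\cdot\mr},
\end{equation}
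where
\begin{equation}
\int_q(\dots)=\int_m^\infty\frac{\dd q}{q^{1+\xi}}\langle\dots\rangle_{\mq/q},\qquad
T_{ij}=\frac{1-\wp}{d-1}\Bigl(\delta_{ij}-\frac{q_iq_j}{q^2}\Bigr)+\wp\,\frac{q_iq_j}{q^2}.
\end{equation}
The brackets denote the angular average, and $m$ is an infrared (IR) cutoff. The Kolmogorov value
of the exponent $\xi<2$ is $4/3$. The degree of compressibility $\wp\in[0,1]$ \cite{GawVer00} is
related to the parameter $\alpha$ of \cite{AntKap10,Source} by
\begin{equation}
\wp=\frac{\alpha}{d-1+\alpha}.
\end{equation}
All expansions are made at fixed $\wp$. The velocity is understood as the limit of a field with a
short correlation time, that is, in the Stratonovich sense. In the notation of \cite{Source} we have
$u_{10}\to\infty$, $u_{20}=0$ and $\xi=y-\eta$.

Averages are taken with the weight $\exp(-\mathcal S)$, where
\begin{equation}
\mathcal S=\tilde\psi\bigl[\partial_t+\mv\cdot\bn+a_0(\bn\cdot\mv)-D_0\bn^2+D_0\tau_0\bigr]\psi
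+\frac{D_0\lambda_0}{2}(\psi-\tilde\psi)\tilde\psi\psi+\mathcal S_{\rm vel}.
\end{equation}
Here $\tilde\psi$ is the response field, $\mathcal S_{\rm vel}$ is the Gaussian functional of the
velocity, and integration over space and time is implied. We shall use the charge
$u_0=\lambda_0^2\,\Gamma(1+\eps/2)/(4\pi)^{d/2}$ and the abbreviations
\begin{equation}
\ba=1-a,\quad b=a-\tfrac12,\quad \rho=4b^2,\quad h=1-\wp(1+\rho),\quad
\sigma=\eps+\xi,\quad L=\ln\tfrac43 .
\end{equation}
The action is invariant under the duality transformation
\begin{equation}
\psi(t,\mx)\leftrightarrow-\tilde\psi(-t,\mx),\qquad \mv(t,\mx)\to-\mv(-t,\mx),\qquad b_0\to-b_0 .
\label{eq:dual}
\end{equation}

\section{Renormalization group analysis}
Two-loop graphs are of order $u^2$, $w^2$ or $uw$. Those of the first kind follow from pure DP.
Those of the second kind will be summed to all orders by solving a two-particle problem. The mixed
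graphs will be computed directly.

\subsection{Canonical dimensions and counterterms}
The total canonical dimensions are $d/2$ for $\psi$ and $\tilde\psi$, $1$ for $\mv$, $2$ for
$\tau_0$, $\eps$ for $u_0$ and $\xi$ for $w_0$. The model is therefore logarithmic at $\eps=\xi=0$.
There a one-particle irreducible (1PI) function has the degree of divergence
$6-2N_\psi-2N_{\tilde\psi}-N_v$, with $N_\psi,N_{\tilde\psi}\ge1$. Galilean invariance forbids the
counterterm $\tilde\psi\psi\mv^2$ and ties $\mv\cdot\bn$ to $\partial_t$. As shown in
\cite{AntKap10}, the model is thus multiplicatively renormalizable. We write the renormalized
action as
\begin{align}
\mathcal S_R={}&\tilde\psi\Bigl[Z_1\bigl(\partial_t+\mv\cdot\bn+\tfrac12(\bn\cdot\mv)\bigr)
-Z_2D\bn^2+Z_3D\tau+Z_4\,b\,(\bn\cdot\mv)\Bigr]\psi\nonumber\\
&+\frac{D\lambda\mu^{\eps/2}}{2}(Z_6\psi-Z_5\tilde\psi)\tilde\psi\psi+\mathcal S_{\rm vel},
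\end{align}
where $\mu$ is the reference scale. The parameters are related by $D_0=DZ_D$,
$\tau_0=\tau Z_\tau+\tau_c$, $b_0=bZ_b$, $u_0=u\mu^\eps Z_u$ and $w_0=w\mu^\xi Z_D^{-1}$, with
\begin{equation}
Z_D=\frac{Z_2}{Z_1},\qquad Z_\tau=\frac{Z_3}{Z_2},\qquad Z_b=\frac{Z_4}{Z_1},\qquad
Z_u=\frac{Z_5Z_6}{Z_1Z_2^2}.
\label{eq:Zrel}
\end{equation}
By (\ref{eq:dual}), $Z_6(b)=Z_5(-b)$ and $Z_1,\dots,Z_4$ are even in $b$. The anomalous dimensions
are $\gamma_i=\mu\partial_\mu\ln Z_i$ at fixed bare parameters, and
\begin{equation}
\beta_u=-u(\eps+\gamma_u),\qquad \beta_w=w(\gamma_D-\xi),\qquad \beta_b=-b\gamma_b .
\label{eq:betas}
\end{equation}
We use minimal subtraction, but keep the full $d$-dependence of the residues at $\xi=0$. With this
choice the ratio $\eps/\xi$ does not appear in the RG functions.

\subsection{Perturbation theory}
The velocity lines are instantaneous, so it is convenient to order the vertices in time. Let
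$s=-i\omega$ and, while computing bare graphs, set $D_0=1$ and write $a$ for $a_0$. The rules are
as follows.
\begin{enumerate}
\item A branching vertex gives $\lambda_0$ and a merging vertex gives $-\lambda_0$.
\item A time interval whose internal lines have momenta $\mk_i$ gives
$[s+\sum_i(k_i^2+\tau_0)]^{-1}$.
\item A velocity line that turns $(\mk_1,\mk_2)$ into $(\mk_1+\mq,\mk_2-\mq)$ gives
\begin{equation}
-2d\,w_0\int_q(\mk_1+a\mq)\cdot T\cdot(\mk_2-a\mq).
\label{eq:exchange}
\end{equation}
\item A velocity line with both ends on the same line adds $\frac12\mk\cdot K(0)\cdot\mk$ to its
energy, together with a constant that is absorbed in $\tau_c$.
\end{enumerate}
In every interval, the terms of rule 4 and the $\mq=0$ part of rule 3 add up to the energy
$\frac12\bm p\cdot K(0)\cdot\bm p=w_0m^{-\xi}p^2/\xi$, where $\bm p$ is the total momentum. Hence the
1PI two-point function has the form
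\begin{equation}
\Gamma_{\tilde\psi\psi}(s,p)=\hat\Gamma\bigl(s+D_0w_0m^{-\xi}p^2/\xi,\;p\bigr).
\label{eq:sweep}
\end{equation}
In $\hat\Gamma$ rule 4 is absent and the integrand of $\int_q$ is subtracted at $q=0$. The limit
$m\to0$ then exists, and it equals the analytic continuation in $\xi$ of the unsubtracted integral.
The same applies to the vertices at zero external momenta. From now on $\int_q$ is understood in
this sense.

At $p=0$ and $\tau=0$ we define six functions that equal one at tree level. The first three are
$F_1=\partial_s\hat\Gamma$, $F_2=\partial_{p^2}\hat\Gamma$ and $F_3=\partial_{\tau_0}\hat\Gamma$.
The function $F_4$ is the coefficient of $b_0(\bn\cdot\mv)$ in $\Gamma_{\tilde\psi\psi v}$. To
define $F_5$, take the 1PI branching vertex with the incoming leg at time $0$ and the outgoing legs
at times $t_1,t_2$, and integrate it with the weight $\exp[-s\max(t_1,t_2)]$. This puts the same
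$s$ into all intervals. The function $F_6$ is the dual of $F_5$. The constants $Z_i$ are fixed by
requiring that
\begin{equation}
Z_iF_i\quad(i\ne2)\qquad\text{and}\qquad Z_2F_2+\frac{w}{\xi}\Bigl(\frac{\mu}{m}\Bigr)^{\xi}Z_1F_1
\label{eq:finite}
\end{equation}
be finite. The last condition follows from (\ref{eq:sweep}).

\subsection{The two-particle problem}\label{sec:pair}
Consider two lines with zero total momentum and separation $\mr$. Their amplitude evolves with the
generator
\begin{equation}
\mathcal L_a=(2\delta_{ij}+S_{ij})\partial_i\partial_j+2a(\partial_iS_{ij})\partial_j
+a^2(\partial_i\partial_jS_{ij}),\qquad S_{ij}=K_{ij}(0)-K_{ij}(\mr).
\end{equation}
Let $S=S_{ij}r_ir_j/r^2\propto r^\xi$ and $n=d-2+\xi$, and define $\kappa$ by
$\partial_iS_{ij}=\kappa Sr_j/r^2$. Isotropy gives $S_{ii}=(d+\xi-\kappa)S$ and
$\partial_i\partial_jS_{ij}=n\kappa S/r^2$. The form of $T$ implies
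$\partial_i\partial_jS_{ij}=\wp\bn^2S_{ii}$. Therefore
\begin{equation}
\kappa S=\wp\xi S_{ii},\qquad \kappa=\frac{\wp\,\xi(d+\xi)}{1+\wp\xi}.
\label{eq:kappa}
\end{equation}
On radial functions, with $\vartheta=r\partial_r$,
\begin{equation}
r^2\mathcal L_a=2\vartheta(\vartheta+d-2)+S\bigl[\vartheta^2+(n+2b\kappa)\vartheta+a^2n\kappa\bigr].
\end{equation}
The square bracket factorizes as $(\vartheta+\zeta_-)(\vartheta+\zeta_+)$, where
\begin{equation}
\zeta_\pm(a)=\tfrac12(n+2b\kappa\pm R),\qquad R=\sqrt{(n-\kappa)(n-\rho\kappa)} .
\label{eq:zeta}
\end{equation}
For $a=0$ and $a=1$ these are the known zero-mode exponents of a tracer and of a density
\cite{GawVer00,AdzAnt98}. At finite $\xi$ we assume $\kappa<n$ and $0\le a\le1$, so that $R>0$ and
$\zeta_+>0$.

The solution of $\mathcal L_aC=0$ with $C(0)=1$ is
$C={}_2F_1(\zeta_-/\xi,\zeta_+/\xi;n/\xi;-S/2)$. In the inertial range $S\gg1$ it behaves as
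\begin{equation}
C\sim\frac{\Gamma(n/\xi)\,\Gamma(R/\xi)}{\Gamma(\zeta_+(a)/\xi)\,\Gamma(\zeta_+(\ba)/\xi)}
\Bigl(\frac S2\Bigr)^{-\zeta_-/\xi}\propto r^{-\zeta_-(a)},
\end{equation}
and the coefficient does not vanish.

This solves the theory at $u=0$. There $Z_1=Z_3=Z_4=1$ and $Z_2=1-w/\xi$, so that $\gamma_D=w$ and
the fixed point is $w=\xi$. The merging vertex is dressed only by velocity lines between its two
incoming legs. It samples the pair amplitude at $r=0$, whereas the renormalized amplitude is the one
at $r\sim1/\mu$. Hence $Z_6\propto C(1/\mu)\propto\mu^{\zeta_-}$ at the fixed point, that is,
$\gamma_6=\zeta_-(a)$. In minimal subtraction at fixed $d$ the function $\gamma_6(w)$ does not depend
on $\xi$ \cite{Vasiliev}. It is therefore obtained from $\zeta_-(a)$ by replacing $\xi$ with $w$.
Adding the dual vertex, we find to all orders
\begin{align}
(\gamma_5+\gamma_6)\big|_{u=0}&=\Phi(w)\equiv(n-R)\big|_{\xi\to w}\label{eq:Phi}\\
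&=\frac d2\wp(1+\rho)w+\Bigl[\frac\wp2(1+\rho)(1-4\wp)+\wp^2(1-\rho)^2\Bigr]w^2
+O(w^3,\eps w^2).\nonumber
\end{align}

The same operator determines $F_1$, $F_3$ and $F_4$ at first order in $u$. Let $G(\mr,\mr')$ be the
kernel of $(s-\mathcal L_a)^{-1}$, and put $f=G(\mr,0)$, $\tilde f=G(0,\mr)$. The self-energy is
$\frac12\lambda_0^2G(0,0)$, and $\tau_0$ enters it through $s+2\tau_0$. Thus
\begin{equation}
F_1-1=-\frac{\lambda_0^2}{2}\int\dd^dr\,\tilde ff,\qquad F_3-1=2(F_1-1).
\label{eq:F13}
\end{equation}
To find $F_4$, apply the weak external flow $\mv=c\,\mx$. It adds $c[(\mx\cdot\bn+d/2)+bd]$ to the
energy of one line. To the energy of a pair with center $\mx$ it adds
$c[(\mx\cdot\bn+d/2)+2bd+\Lambda]$, where $\Lambda=\vartheta+d/2$. The first two terms reproduce
$F_1$ and $F_3$.

For the third term, note that on radial functions $\mathcal L_a$ is symmetric with respect to the
weight $\phi$ defined by $\vartheta\ln\phi=2b\kappa S/(2+S)$ and $\phi(0)=1$. Consequently
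$\tilde f=\phi f$, and integration by parts gives
$\int\tilde f\Lambda f=-\frac12\int f^2\vartheta\phi$. We obtain
\begin{equation}
F_4-F_3=\frac{\lambda_0^2}{2}\,\frac{\kappa}{d}\int\dd^dr\,\tilde ff\,\frac{S}{2+S}.
\label{eq:F4}
\end{equation}
Equations (\ref{eq:F13}) and (\ref{eq:F4}) hold to all orders in $w$.

\subsection{Computation of the mixed graphs}
Write $s=2D_0k_s^2$, measure momenta in units of $k_s$, and put $U=u_0k_s^{-\eps}$,
$W=w_0k_s^{-\xi}$. Intervals with two and three internal lines then have the denominators $2e_k$ and
$2E$, where
\[
e_k=1+k^2,\qquad E=1+k^2+\mk\cdot\mq+q^2 .
\]
We also put $X(a)=(\mk+a\mq)\cdot T\cdot(\mk+a\mq)$ and
$\int_k=[\pi^{d/2}\Gamma(1+\eps/2)]^{-1}\int\dd^dk$. The sign $\simeq$ means equality up to terms
that stay finite as $\eps,\xi\to0$ at a fixed ratio.

The required $k$-integrals are
\begin{equation}
\int_k\Bigl\{\frac1{k^2+M},\frac1{(k^2+M)^2},\frac1{(k^2+M)^3},\frac{k^2}{(k^2+M)^3}\Bigr\}
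=M^{-\eps/2}\Bigl\{\frac{-4M}{\eps(2-\eps)},\frac2\eps,\frac1{2M},\frac d{2\eps}\Bigr\}.
\end{equation}
For $M=1+\theta q^2$ the $q$-integrals are
\begin{gather}
\int_qM^{-\eps/2}=-\frac{\eps\,\mathcal N}{\xi\sigma}\theta^{\xi/2},\qquad
\int_qq^2M^{-1-\eps/2}=\frac{\mathcal N}{\sigma}\theta^{\xi/2-1},\nonumber\\
\int_q\frac{q^2}{e_q}M^{-\eps/2}=\frac{\theta^{-\eps/2}}{\sigma}+O(\eps,\xi),
\end{gather}
where $\mathcal N=\Gamma(1-\xi/2)\Gamma(1+\sigma/2)/\Gamma(1+\eps/2)$. This factor differs from one
only at second order and can be dropped.

Two Feynman parametrizations occur. Combining $e_k$ with $e_{k+q}$, the latter with weight $x$, leads
to $\mk\to\mk-x\mq$ and $\theta_1=x(1-x)$. Combining $e_k$ with $E$ leads to $\mk\to\mk-x\mq/2$ and
$\theta_2=x(1-x/4)$. The integrals over $0<x<1$ that we need are
\begin{gather}
B\equiv\int\theta_1^{\xi/2}\dd x=1-\xi+O(\xi^2),\qquad
\int\theta_1^{\xi/2-1}\dd x=\frac{4(1+\xi)}{\xi}B,\nonumber\\
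\int\frac{\dd x}{1-x/4}=4L,\qquad\int\ln\theta_2\,\dd x=3L-2,\qquad
\int x\ln\theta_2\,\dd x=\frac52(3L-1).
\end{gather}

The function $\hat\Gamma$ has a single mixed graph, the DP loop with a velocity line between its two
sides. It equals
\[
\frac d4UW\int_k\int_q\frac{X(a)-\bm p\cdot T\cdot\bm p/4}{e_ke_{k+q}},
\]
with $s$ replaced by $s+2\tau_0+p^2/2$ in the denominators. The substitution $\mk\to-\mk-\mq$
exchanges $X(a)$ and $X(\ba)$. The derivatives of the graph therefore reduce to two integrals,
\begin{align}
I&=\int_k\int_q\frac1{e_ke_{k+q}}\simeq-\frac{2(1-\xi)}{\xi\sigma},\\
A&=\int_k\int_q\frac{X(a)+X(\ba)}{e_k^2e_{k+q}}
\simeq\frac1\sigma\int_0^1\dd x\Bigl[-\frac{\theta_1^{\xi/2}}{\xi}+\wp(a-x)^2\theta_1^{\xi/2-1}\Bigr]
\simeq\frac1\sigma\Bigl(-\frac h\xi+1-\wp\Bigr).
\end{align}
In the last step $(a-x)^2$ was replaced by its symmetric part $(1+\rho)/4-\theta_1$. Omitting terms of
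order $U^2$, we find
\begin{align}
F_1&=1-\frac U{4\eps}-\frac d8UWA,& F_2&=1+\frac{F_1-1}{2}-\frac{UW}{16}I,\nonumber\\
F_3&=1+2(F_1-1),& F_4&=F_3-\frac{\wp\xi}{8}UWI .
\label{eq:F1234}
\end{align}
The last formula is (\ref{eq:F4}) at first order in $W$. It uses (\ref{eq:kappa}) and
$\lambda_0^2\int\dd^dr\,f^2S_{ii}=-\frac d2UWI$ for the free function $f$.

We turn to the branching vertex. At order $\lambda_0^3$ the incoming line splits into lines 1 and 2,
and then line 2 splits into lines 3 and 4. In the triangle graph, lines 1 and 3 merge into line 5. In
the bubble graph, lines 3 and 4 merge into line 5. The only other sequence passes through a one-line
state and is always reducible.

The velocity line must join two lines that exist at the same time, which leaves five placements in each
graph. For the triangle all five are 1PI. For the bubble the placements (12) and (34) are reducible,
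and (13) and (14) are equal. The integrands follow from (\ref{eq:exchange}) and are listed in
Table~\ref{tab:graphs}. The last five entries vanish for an incompressible flow.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Graph&Lines joined&Weight&Numerator&Denominator\\\hline
triangle&(12)&2&$X(\ba)$&$e_{k+q}\,e_k\,e_k$\\
triangle&(13)&2&$X(a)$&$e_k\,e_k\,e_{k+q}$\\
triangle&(14)&2&$-\wp\ba(\mk\cdot\mq+aq^2)$&$e_k\,E\,e_{k+q}$\\
triangle&(34)&2&$\wp\ba(\mk\cdot\mq+\ba q^2)$&$e_k\,E\,e_k$\\
triangle&(45)&2&$\wp\ba^2q^2$&$e_k\,E\,e_q$\\
bubble&(13), (14)&2&$\wp\ba(\mk\cdot\mq+\ba q^2)$&$e_q\,E\,e_k$\\
bubble&(15)&1&$\wp\ba^2q^2$&$e_q\,E\,e_q$\\\hline
\end{tabular}
\caption{Mixed graphs of the branching vertex. Each row contributes
$-\frac d4UW\times\text{weight}\times\int_k\int_q(\text{numerator}/\text{denominator})$ to $F_5$.
The weights include the two assignments of the outgoing legs and the symmetry factor $1/2$ of the
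bubble.}
\label{tab:graphs}
\end{table}

Adding the two one-loop graphs and omitting the terms $U^2$ and $W^2$, we have
\begin{equation}
F_5=1-\frac U\eps+d\wp\ba^2W\Bigl[\frac1\xi+O(\xi)\Bigr]
-\frac d2UW\bigl[A+\wp\ba(J_1+J_2+J_3+J_4)\bigr].
\label{eq:F5}
\end{equation}
Here $J_1$ comes from the third row, $J_2$ from the fourth, $J_3$ from the fifth and sixth together,
and $J_4$ from the seventh.

In $J_1$ the symmetry $\mk\to-\mk-\mq$ replaces $\mk\cdot\mq+aq^2$ by $bq^2$. The identity
$q^2=2E-e_k-e_{k+q}$ then gives
\begin{equation}
J_1=-2b\int_k\int_q\Bigl[\frac1{e_ke_{k+q}}-\frac1{e_kE}\Bigr]
\simeq\frac{4b}{\xi\sigma}\int_0^1\dd x\,\bigl(\theta_1^{\xi/2}-\theta_2^{\xi/2}\bigr)
\simeq\frac{(6\ba-3)L}{\sigma}.
\end{equation}
The next two integrals need one Feynman parameter each:
\begin{align}
J_2&=\int_k\int_q\frac{\mk\cdot\mq+\ba q^2}{e_k^2E}
\simeq\frac1\sigma\int_0^1\dd x\,(1-x)\Bigl(\ba-\frac x2\Bigr)\theta_2^{\xi/2-1}\nonumber\\
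&\simeq\frac1\sigma\Bigl[\frac{2\ba}\xi-3\ba L-2+6L\Bigr],\\
J_3&=\int_k\int_q\frac{\mk\cdot\mq+2\ba q^2}{e_kEe_q}
\simeq\frac2{\eps\sigma}\int_0^1\dd x\Bigl(2\ba-\frac x2\Bigr)\theta_2^{-\eps/2}\nonumber\\
&\simeq\frac1\sigma\Bigl[\frac{8\ba-1}{2\eps}+\ba(4-6L)+\frac54(3L-1)\Bigr].
\end{align}
In $J_4$ the $k$-integral has $M=1+\frac34q^2=\frac34e_q+\frac14$, so that
\begin{equation}
J_4=\frac\ba2\int_k\int_q\frac{q^2}{e_q^2E}
=-\frac{2\ba}{\eps(2-\eps)}\int_q\frac{q^2M^{1-\eps/2}}{e_q^2}
\simeq-\frac\ba\sigma\Bigl[\frac3{4\eps}+\frac38(1+L)\Bigr]-\frac{\ba}{8\eps}.
\end{equation}
The sum is
\begin{equation}
\sum_{i=1}^4J_i\simeq\frac1\sigma\Bigl[\frac{2\ba}\xi+\frac{13\ba-2}{4\eps}+H(\ba)\Bigr]
-\frac\ba{8\eps},\qquad H(\ba)=\frac{(29-27L)\ba-26+54L}{8}.
\label{eq:Jsum}
\end{equation}

\subsection{RG constants and anomalous dimensions}
The one-loop terms of (\ref{eq:F1234}) and (\ref{eq:F5}) give
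\begin{equation}
Z_1=1+\frac u{4\eps},\quad Z_2=1+\frac u{8\eps}-\frac w\xi,\quad Z_3=Z_4=1+\frac u{2\eps},\quad
Z_5=1+\frac u\eps-d\wp\ba^2\frac w\xi .
\label{eq:Zone}
\end{equation}
At $d=4$ these are equivalent to the rapid-change limit of the constants of \cite{Source}. They yield
\begin{equation}
\beta_u=u\Bigl(-\eps+\frac{3u}2+\frac{\eps+dh}{2}w\Bigr),\qquad
\beta_w=w\Bigl(-\xi+w+\frac u8\Bigr),\qquad\beta_b=\frac{bu}4 .
\label{eq:betaone}
\end{equation}

Now choose $s=2D\mu^2$, so that $U=uZ_uZ_D^{\eps/2}$ and $W=wZ_D^{\xi/2-1}$. The substitutions that
produce terms of order $uw$ in the one-loop graphs are
\[
U\to u\Bigl(1+\frac{dh}{2\xi}w\Bigr),\qquad W\to w\Bigl(1+\frac{2-\xi}{16\eps}u\Bigr),\qquad
\ba_0^2\to\ba^2+\frac{2\ba^2-\ba}{4\eps}u .
\]
At this value of $s$ the product $Z_1F_1$ has no term of order $u$. Let $z_i$ be the coefficient of
$uw$ in $Z_i$. The condition (\ref{eq:finite}) for $i=5$, for example, reads
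\[
z_5-\frac{dh}{2\eps\xi}+d\wp\Bigl[\frac{21\ba^2-2\ba}{8\eps\xi}-\frac{\ba^2}{16\eps}\Bigr]
-\frac d2\Bigl[A+\wp\ba\sum_iJ_i\Bigr]\simeq0 .
\]
Using $1/(\eps\xi)=1/(\eps\sigma)+1/(\xi\sigma)$, we solve the conditions as
\begin{align}
z_1&=\frac{dh}{8\eps\sigma}+\frac{1-\wp}{2\sigma},\qquad
z_2=\frac{z_1}2-\frac1{4\eps\xi}+\frac{1+\eps}{8\eps\sigma},\qquad z_3=2z_1,\nonumber\\
z_4&=2z_1-\frac\wp{4\sigma},\qquad
z_5=4z_1-\frac{d\wp\ba}{\sigma}\Bigl[\frac{13\ba-2}{8\xi}+\frac\ba\eps\Bigr]
+\frac{2\wp\ba H(\ba)}{\sigma}.
\label{eq:ztwo}
\end{align}
We apply $\beta_u\partial_u+\beta_w\partial_w+\beta_b\partial_b$ from (\ref{eq:betaone}) to $\ln Z_i$.
The coefficients of $uw$ in $\gamma_1,\dots,\gamma_5$ are, in this order,
\begin{equation}
\frac{4\wp-3}8,\qquad\frac{4\wp-5}{16},\qquad\frac{4\wp-3}4,\qquad\frac{5\wp-3}4,\qquad
\frac{4\wp-3}2-2\wp\ba H(\ba).
\label{eq:mixed}
\end{equation}

There are two checks. First, all poles cancel in (\ref{eq:mixed}) for arbitrary $a$ and $\wp$. This
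tests the weights of the graphs that have subdivergences. Second, at $\wp=0$ we can compare with
\cite{Bir19}, where the different normalization of the charges supplies the factor
$\frac34(1-7\eps/12)$. With it, the terms of $z_1,z_2,z_5$ that contain $1/\sigma$ become
$(6+\eps)/(16\eps\sigma)$, $(36+9\eps)/(128\eps\sigma)$ and $(6+\eps)/(4\eps\sigma)$. These agree
with Eqs.~(34), (35) and (40) of that paper.

For pure DP the coefficients of $u^2$ in $\gamma_1$, $\gamma_D$, $\gamma_3$ and $\gamma_u$ are
\cite{Jan81,JanTau05}
\[
\frac{6-9L}{32},\qquad-\frac{17-2L}{256},\qquad\frac5{16},\qquad\frac{169+106L}{128}.
\]
No new graphs are needed for $Z_4$ at $w=0$. There the term $b(\bn\cdot\mv)\tilde\psi\psi$ is an
insertion of $\tilde\psi\psi$, and by (\ref{eq:dual}) the rest of the advection vertex cannot
generate it. Hence $Z_4=Z_3$ at $w=0$.

Combining these values with (\ref{eq:Zrel}), (\ref{eq:Phi}) and (\ref{eq:mixed}), we arrive at the
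complete two-loop result
\begin{align}
\gamma_1&=-\frac u4+\frac{6-9L}{32}u^2+\frac{4\wp-3}8uw,\nonumber\\
\gamma_D&=w+\frac u8-\frac{17-2L}{256}u^2+\frac{1-4\wp}{16}uw,\nonumber\\
\gamma_\tau&=\gamma_1-\gamma_D+\frac{9L-1}{16}u^2,\qquad\qquad
\gamma_b=\gamma_\tau+\gamma_D+\frac\wp4uw,\label{eq:gammas}\\
\gamma_u&=-\frac{3u}2-2w+\Phi(w)+\frac{169+106L}{128}u^2
-\Bigl\{2+\frac\wp8\bigl[81L-47+\rho(29-27L)\bigr]\Bigr\}uw .\nonumber
\end{align}

\section{Fixed points and scaling regimes}
The scaling regimes correspond to the zeros of the functions (\ref{eq:betas}). A fixed point (FP) is
IR stable if the eigenvalues of $\Omega_{ij}=\partial\beta_i/\partial g_j$, with $g=(u,w,b)$, have
positive real parts. The zero eigenvalue along a line of FPs is disregarded. The exponents are
\begin{equation}
z=2-\gamma_D^*,\qquad 1/\nu=2+\gamma_\tau^*,\qquad\chi=\gamma_1^* .
\end{equation}
When $u^*\neq0$, the number of agents generated by a seed grows as $t^{-\chi/z}$, the survival
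probability decays as $t^{-(d+\chi)/2z}$, and the order parameter exponent is $\nu(d+\chi)/2$
\cite{JanTau05,PRE16}.

The function $\gamma_b$ vanishes identically at $u=0$, and so $\gamma_b=-\frac u4[1+O(u,w)]$. Every
perturbative FP with $u^*\ne0$ therefore has $a^*=1/2$ to all orders. Likewise $w^*\ne0$ implies
$z=2-\xi$. The four types of FP found at one loop in \cite{AntKap10} are thus the only perturbative
ones.

Two of them have $w^*=0$. The Gaussian FP is stable for $\eps<0$, $\xi<0$. The pure DP point is stable
for $\eps>0$ and
\begin{equation}
\xi<2-z_{\rm DP}=\frac\eps{12}+\frac{67+118L}{3456}\eps^2+O(\eps^3).
\label{eq:DPborder}
\end{equation}

\subsection{Passive advection and the upper critical dimension}
The passive advection regime is the line $u^*=0$, $w^*=\xi$, with $b$ arbitrary. Its transverse
eigenvalues are $\xi$ and $\omega_u=-\eps+2\xi-\Phi(\xi)$. By (\ref{eq:Phi}), to all orders,
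\begin{equation}
\omega_u=\sqrt{(n-\kappa)(n-\rho\kappa)}-(2-\xi).
\label{eq:omegau}
\end{equation}
The self-energy confirms this result. In the inertial range $f\propto r^{-\zeta_+(a)}$ and
$\tilde f\propto r^{-\zeta_+(\ba)}$, so the integral in (\ref{eq:F13}) behaves as
$\int\dd r\,r^{-1-\omega_u}$.

The eigenvalue (\ref{eq:omegau}) is largest at $b=0$, and $n-\kappa=(n-2\wp\xi)/(1+\wp\xi)$. For
$\xi>0$ the line therefore contains a stable segment precisely when
$n(n-2\wp\xi)>(1+\wp\xi)(2-\xi)^2$. This is the condition $d>d_c$, with
\begin{equation}
d_c=2-(1-\wp)\xi+\sqrt{\wp^2\xi^2+(1+\wp\xi)(2-\xi)^2}
=4-2(1-\wp)\xi-\frac\wp2\xi^2+O(\xi^3).
\label{eq:dc}
\end{equation}
At $\wp=0$ it reduces to the known boundary $\eps=2\xi$ \cite{AIK09,Bir19}, and its linear term is the
one-loop boundary of \cite{AntKap10}. For a potential flow the linear term vanishes, and
$d_c=2+\sqrt{4-2\xi^2+\xi^3}$.

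At fixed $d$ and $\xi$ the same boundary lies at
\begin{equation}
\wp_c=\frac{d\,(d-4+2\xi)}{\xi\,(2d-2\xi+\xi^2)} .
\end{equation}
For $\xi=4/3$ this gives $\wp_c=9/28$ in two dimensions and $\wp_c=135/184$ in three. The latter
corresponds to $\alpha_c=270/49\approx5.51$, whereas the one-loop boundary $(3+\alpha)\eps=6\xi$
would give $\alpha_c=5$. The assumption $\kappa<n$ holds up to the threshold, because $\kappa$
increases with $\wp$ and $R=2-\xi>0$ there.

\subsection{The mixed regime}
At the remaining FP both interactions are relevant. It is determined by $b=0$, $\gamma_D=\xi$ and
$\gamma_u=-\eps$. It is convenient to use $\chi$ as the unknown. The first two lines of
(\ref{eq:gammas}) give, to second order,
\begin{align}
u^*&=-4\chi+2(3-4\wp)\xi\chi+(15-18L-4\wp)\chi^2,\nonumber\\
w^*&=\xi+\frac\chi2-\frac{\xi\chi}2+\frac{34L-11}{16}\chi^2 .
\label{eq:coords}
\end{align}
The equation $\gamma_u=-\eps$ contains a term $\eps w$ through $\Phi$. In that term we may use the
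first-order relation $\eps=\frac32u+2(1-\wp)w$, which gives
\[
\eps=\frac{3u}2+2(1-\wp)w+\frac\wp2w^2-\frac{169+106L}{128}u^2+\Bigl[2+\frac\wp8(81L-41)\Bigr]uw .
\]
Inserting (\ref{eq:coords}), we find
\[
\eps-2(1-\wp)\xi-\frac\wp2\xi^2
=-(5+\wp)\chi+\frac\wp2(20-81L)\xi\chi-\Bigl[4+36L+\frac\wp4(98L-23)\Bigr]\chi^2 .
\]
By (\ref{eq:dc}) the left-hand side is $d_c-d$. We put
\[
\hat\eps=\frac{d_c-d}{5+\wp}.
\]
Then $z=2-\xi$ exactly and, up to terms of third order in $\eps$ and $\xi$,
\begin{align}
\chi&=-\hat\eps\Bigl[1+\frac{\wp(20-81L)}{2(5+\wp)}\,\xi
+\frac{16+144L+\wp(98L-23)}{4(5+\wp)}\,\hat\eps\Bigr],\label{eq:chi}\\
\frac1\nu&=2-\xi+\chi+(9L-1)\,\hat\eps^2,\label{eq:nu}\\
\omega_b&=z-\frac1\nu-\wp\,\hat\eps\Bigl(\xi-\frac{\hat\eps}2\Bigr).\label{eq:omega}
\end{align}
The correction exponent $\omega_b=-\gamma_b^*$ controls the approach of $a$ to $1/2$.

On the boundary of the region (\ref{eq:DPborder}) the dependence on $\wp$ cancels, as it must, and
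(\ref{eq:chi}) becomes the DP value $-\eps/6-(25+322L)\eps^2/1728$. For a potential flow we get
\begin{equation}
\chi\big|_{\wp=1}=-\frac\eps6+\frac{\xi^2}{12}+\frac{81L-20}{72}\eps\xi-\frac{242L-7}{864}\eps^2 .
\end{equation}
In this case the one-loop exponent coincides with that of pure DP, and the effect of the flow on
$\chi$ first appears at two loops.

The region of stability can be described to all orders. We work in a scheme whose RG functions are
regular at $\eps=\xi=0$, as they are when normalization conditions are used. The Jacobian of
$(-\gamma_u,\gamma_D)$ with respect to $(u,w)$ equals $(5+\wp)/4$ at the origin. Hence $u^*$ and
$w^*$ are unique power series in $\eps$ and $\xi$. The first vanishes when the passive FP at $b=0$
has $\omega_u=0$, and the second when $\xi=2-z_{\rm DP}$. Therefore
\[
u^*=\frac{4(d_c-d)}{5+\wp}\,[1+\dots],\qquad w^*=\frac{6(\xi-2+z_{\rm DP})}{5+\wp}\,[1+\dots],
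\]
where the dots stand for terms that vanish at the origin.

At $b=0$ the matrix $\Omega$ splits into the entry $\omega_b=\frac14u^*[1+\dots]$ and a $2\times2$
block. This block has determinant $\frac14(5+\wp)u^*w^*[1+\dots]$ and trace
$\frac32u^*[1+\dots]+w^*[1+\dots]$. To every order of the double expansion, the mixed FP is thus
physical and stable exactly for
\begin{equation}
d<d_c(\xi,\wp),\qquad\xi>2-z_{\rm DP}(d).
\end{equation}
There is neither a gap nor an overlap with the neighboring regimes.

Finally, Sec.~\ref{sec:pair} gives two exact relations at the upper critical dimension. At $d=d_c$
the integrals (\ref{eq:F13}) and (\ref{eq:F4}) are logarithmic in the inertial range, where
$S/(2+S)\to1$. The coefficients of the logarithms are the anomalous dimensions at first order in $u$.
Hence $\gamma_3=2\gamma_1$ and $\gamma_4=(2-\kappa/d)\gamma_1$ at this order, and to all orders in
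$\xi$
\begin{equation}
\lim_{d\to d_c}\frac{1/\nu-z}{\chi}=1,\qquad
\lim_{d\to d_c}\frac{\omega_b}{\chi}=-1+\frac{\wp\,\xi(d_c+\xi)}{d_c(1+\wp\xi)} .
\end{equation}
Both limits agree with (\ref{eq:nu}) and (\ref{eq:omega}).

\section{Conclusions}
We have renormalized directed percolation in the compressible rapid-change ensemble to two loops,
for arbitrary $a$ and $\wp$, and obtained the exponents of the mixed regime to second order. The
solution of the two-particle problem gave the upper critical dimension and two limiting ratios of
exponents to all orders.

At finite $\xi$, Eq.~(\ref{eq:dc}) is an exact statement about the relevance of the DP interaction at
the passive FP. We have not examined operators that are irrelevant near $\eps=\xi=0$, and the
truncated series (\ref{eq:chi})--(\ref{eq:omega}) should not be read as accurate values at
$\xi=4/3$. A finite correlation time and the Galilean-breaking vertex $\tilde\psi\psi\mv^2$ of
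\cite{Source,PRE16} also lie outside the present calculation.

\end{document}
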